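# Uniqueness and optimal accuracy in the relativistic inverse stellar problem with tidal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational waves from binary neutron stars measure the stellar mass $M$ and tidal deformability $\lambda$. Numerical studies indicate that these data constrain the equation of state (EoS), but do not show that they determine it. We prove that they do, in full general relativity and without any parametrization. Given the EoS below a matching pressure, the curve $\lambda(M)$ of the stable stars above that pressure fixes the EoS in their cores, even in the presence of first-order phase transitions. If the sound speed is bounded below, the error on the energy density is controlled by the power $2/5$ of the error on $\lambda(M)$, and this exponent is sharp. With $N$ noisy observations, the best attainable uniform accuracy is of order $(\ln N/N)^{1/6}$.

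## I. INTRODUCTION

Since GW170817 [1], binary neutron stars have served as a probe of matter above nuclear density. During the inspiral each star acquires a quadrupole moment $Q_{ij}=-\lambda\mathcal E_{ij}$ in the tidal field $\mathcal E_{ij}$ of its companion, and this alters the phase of the signal [2]. The EoS $\epsilon(p)$, which gives the energy density in terms of the pressure, determines the function $\lambda(M)$. The *relativistic inverse stellar problem* asks whether this map can be inverted, and how accurately.

Earlier work follows three main lines.

(i) Lindblom [3] reconstructed the EoS from the mass-radius curve by integrating inward from the surface, and later noted that the argument is not a rigorous proof of uniqueness [4]. It does not apply to tidal data, which do not supply the radius.

(ii) Parametric fits to masses and deformabilities were studied by Lindblom and Indik [5], who posed the uniqueness question explicitly. Abdelsalhin, Maselli and Ferrari [6] showed with mock data that three detections constrain a piecewise polytrope with three free parameters. Later numerical studies treated binary observables [7] and the propagation of mass-radius errors [8].

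(iii) Nonparametric inference has used Gaussian processes [9], neural networks [10] and the linear response of the structure equations [11]. Raithel and Most [12] found very different EoSs with almost the same $\lambda(M)$, so uniqueness cannot be taken for granted.

To our knowledge, no uniqueness theorem, error bound or convergence rate has been proved for this problem. In this paper we prove all three, and show that the last two are optimal. This extends the feasibility result of [6] from three parameters to an infinite-dimensional class of causal EoSs. The main new ingredient is an inequality which implies that the deformability of a radially stable star always responds, at leading order, to the matter at its center. The inverse problem then reduces to an Abel integral equation.

Section II specifies the EoSs and the stellar models. We prove the inequality in Sec. III and derive the Abel equation in Sec. IV. The reconstruction theorems are in Sec. V, and Sec. VI discusses their scope. Two appendices contain the technical estimates.

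Newton's constant and the speed of light are set to one, and a unit of length is fixed. The letters $c$ and $C$ denote positive constants that may change from line to line.

## II. THE EQUATION OF STATE

We take the EoS as known up to a pressure $p_0>0$. In that range $\epsilon(p)$ is nondecreasing, piecewise $C^1$ and larger than $p$, and the enthalpy $h(p)=\int_0^p dp/(\epsilon+p)$ is finite. Jumps are allowed, and $\epsilon$ is Lipschitz just below $p_0$.

Let $\mathcal E_L$ be the set of all continuous extensions to $p\ge p_0$ that are Lipschitz with
$$1\le d\epsilon/dp\le L .\tag{1}$$
Thus the sound speed lies between $L^{-1/2}$ and 1, and $L$ is arbitrary. Jumps above $p_0$ are added in Sec. V.

A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. With $m(r)$ the mass function, define
$$x=\frac mr,\qquad u=\sqrt{1-2x},\qquad E=4\pi r^2\epsilon,\qquad P=4\pi r^2p,$$
$$G=rg=\frac{x+P}{u^2},\qquad \mu=uG,\qquad \kappa=u+\mu .$$
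The structure equations $m'=4\pi r^2\epsilon$ and $p'=-(\epsilon+p)g$ give
$$u\dot u=x-E,\qquad u\dot\mu=E+3P-\kappa\mu,\tag{2}$$
$$u\dot\kappa=2P-\mu^2=4\kappa u-1-2u^2-\kappa^2 .\tag{3}$$
We also have $\kappa^2=1+2P+\mu^2$. The central pressure is denoted by $a$, and the *core* is the region $r<r_0$ where $p>p_0$.

Now vary the star, and let $e$ be the variation of $\epsilon$ at fixed $p$. At fixed $r$ put
$$A=\delta m,\qquad \phi=\frac{Z\,\delta p}{\epsilon+p},$$
where $Z'/Z=4\pi r(\epsilon+p)/u^2$ and $Z=1$ outside the star. The linearized equations are
$$A'=U\phi+4\pi r^2e,\qquad \phi'=-VA-\frac{Zg\,e}{\epsilon+p},\tag{4}$$
$$U=\frac{4\pi r^2\epsilon_h}{Z},\qquad V=\frac{Z(1+2P)}{r^2u^4},\qquad \epsilon_h=\frac{d\epsilon}{dh}.$$
At a density jump $\epsilon_h$ contains a delta function and $\phi$ is continuous. We continue (4) into the vacuum with $U=0$ and no source.

Let $(A_s,\phi_s)$ be the solution with $e=0$ that equals $(0,1)$ outside the star. It describes an increase of the radius at fixed mass. The limit $A_s(0)$ exists (Appendix B), and it is the central point mass needed to produce this change. We call the star **stable** if
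$$A_s\le0\ \text{ everywhere},\qquad A_s(0)<0 .\tag{5}$$

This is the usual radial stability in Sturm form. The displacement $-A_s/[4\pi r^2(\epsilon+p)]$ is the zero-frequency solution of Chandrasekhar's pulsation equation, with the equilibrium sound speed, that obeys the surface condition. When the fundamental mode has positive squared frequency, this solution has no node and is singular at the center [14].

**Standing assumption.** The true EoS $\epsilon$ lies in $\mathcal E_L$, and its stars with $p_0\le a\le\bar p$ are stable and have finite radius. Their masses fill an interval $[M_0,\bar M]$.

Constants may depend on $\epsilon$, $\bar p$ and $L$. For any other $\tilde\epsilon\in\mathcal E_L$, we denote by $\tilde\lambda(M)$ the deformability of its star of mass $M$ with the least $a\ge p_0$. If there is no such star we set $\tilde\lambda(M)=\infty$. We do not assume that the stars of $\tilde\epsilon$ are stable.

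## III. THE TIDAL RESPONSE

The logarithmic derivative $y=\dot H/H$ of the static quadrupolar metric perturbation obeys [2,13]
$$\dot y+y^2+\frac{1+P-E}{u^2}\,y+\frac{5E+9P+4\pi r^2\epsilon_h-6}{u^2}-4G^2=0,\tag{6}$$
with $y(0)=2$. At density jumps $y-E/(x+P)$ is continuous.

We first remove the sound speed from this equation, as the Clairaut–Radau equation does in Newtonian theory. Define the continuous function
$$D=x+\mu^2+\tfrac12(u\mu y-E-P).$$
Differentiate it using (2), (6) and $\dot E+\dot P=(2-G)(E+P)-4\pi r^2\epsilon_hG$. The terms in $\epsilon_h$ cancel, leaving $\dot D=2G-yD$. After eliminating $y$, the variables $z=D/\mu$ and $q=\mu D$ satisfy
$$u\dot z=2+3\kappa z-2z^2-\frac{2z(E+3P)}{\mu},\qquad z(0)=\tfrac12,\tag{7}$$
$$\dot q=F(u,\kappa,q)\equiv\frac1u\Big(2\mu^2+\kappa q-\frac{2q^2}{\mu^2}\Big),\qquad \mu=\kappa-u .\tag{8}$$

**Lemma 1.** *If $\epsilon(p)$ is nondecreasing and $\epsilon>p$, then inside and outside the star*
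$$u\ge\tfrac8{21},\qquad G\le3,\qquad 1\le\kappa\le2,\qquad 0<z\le2\kappa .$$

The proof is in Appendix A.

Fix a radius $r_1$ outside all the stars considered. In vacuum $H$ is a sum of a growing and a decaying solution, and $\lambda/M^5$ is proportional to the ratio of their coefficients. The growing part cannot vanish, since then $y\to-3$ and $z\to-1/2$ at infinity, contrary to Lemma 1. Hence $\lambda$ is an analytic function of $M$ and $q(r_1)$. It is a nonconstant Möbius function of the latter, so $\lambda_q\equiv\partial\lambda/\partial q(r_1)\ne0$.

The partial derivatives of $F$ are
$$F_q=\frac{\kappa-4z}{u},\qquad F_\kappa=G\,[4(1+z^2)+\mu z],$$
$$F_u=-G\,[4(1+z^2)+G(2+\kappa z-2z^2)].\tag{9}$$
The variations of $u$ and $\kappa$ are
$$\delta u=-\frac{A}{ru},\qquad \delta\kappa=\frac1u\Big[\frac{GA}{r}+\frac{(E+P)\phi}{Z}\Big].$$
Let $W>0$ solve $\dot W=-F_qW$ with $W(r_1)=1$. For a variation that is regular at the center, (8) gives
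$$\delta q(r_1)=\int_0^{r_1}W(F_u\delta u+F_\kappa\delta\kappa)\frac{dr}{r}=\int_0^{r_1}(\omega_1A+\omega_2\phi)\,dr,\tag{10}$$
$$\omega_1=\frac{W(GF_\kappa-F_u)}{r^2u},\qquad \omega_2=\frac{WF_\kappa(E+P)}{ruZ}.$$
Let $T$ be the integral in (10) evaluated on $(A_s,\phi_s)$. It converges by Appendix B.

**Lemma 2.** *Every stable star has $T<0$.*

*Proof.* Lemma 1 gives $F_\kappa>0$. We claim that $F_u<0$. For $G\le2$ the bracket in (9) is clearly positive. For $2<G\le3$ it is concave in $z$ and positive at $z=0$, while at $z=2\kappa$ it equals
$$4+16\kappa^2+G(2-6\kappa^2)\ge10-2\kappa^2>0 .$$
This proves the claim.

Stability gives $\delta u\ge0$, strictly near the center. Linearizing (3),
$$\delta\dot\kappa=2(1-G)\,\delta\kappa+\Big(\frac{1+\kappa^2}{u^2}-2\Big)\delta u .$$
The last coefficient is positive and $\delta\kappa=0$ outside the star. Integrating inward gives $\delta\kappa\le0$. The first integrand in (10) is therefore nonpositive, and negative near the center. ∎

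Thus a small central point mass, added at fixed total mass, always changes $\lambda$ at first order.

The quantities $A_s(0)$ and $T$ depend continuously on $a$ and on the EoS (Appendix B). By compactness, for any $L'$ there is $s_0>0$ such that
$$c\le-A_s(0)\le C,\qquad c\le-T\le C\tag{11}$$
for every star with $p_0\le a\le\bar p+s_0$ whose EoS lies in $\mathcal E_{L'}$ and is within $s_0$ of $\epsilon$ on $[p_0,a]$.

## IV. THE ABEL EQUATION

We join $\epsilon$ to $\tilde\epsilon$ by interpolating $v=1/(\epsilon+p)=dh/dp$:
$$v_\theta=v+\theta\,\delta v,\qquad \delta v=\tilde v-v,\qquad \delta h(p)=\int_{p_0}^p\delta v,\qquad 0\le\theta\le1 .$$
The resulting EoS is causal, because convexity of the square gives
$$\frac{d}{dp}\frac1{v_\theta}\ge2\,\frac{(1-\theta)v^2+\theta\tilde v^2}{v_\theta^2}\ge2 .$$
It lies in a fixed class $\mathcal E_{L'}$. Differentiation in $\theta$ corresponds to $e=-(\epsilon+p)^2\delta v$ in (4). In this section all background quantities refer to the interpolated EoS.

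**Lemma 3.** *For the stars covered by (11),*
$$c\le\partial_aM\le C,\qquad |\partial_\theta M|\le C\max_{[p_0,a]}|\delta h|,\tag{12}$$
$$\frac{d\lambda}{d\theta}\bigg|_M=\int_{p_0}^a\frac{\ell(p)\,\delta h(p)}{\sqrt{a-p}}\,dp .\tag{13}$$
*The weight $\ell$ depends on the star. It is uniformly bounded and uniformly Lipschitz in $p$, and $\ell(a)$ has a fixed sign with $|\ell(a)|\ge c$.*

*Proof.* Consider the adjoint system
$$\bar A'=U\bar\phi-\omega_2,\qquad \bar\phi'=-V\bar A+\omega_1 .\tag{14}$$
Combining it with (4) gives
$$\big[\bar\phi A-\bar A\phi\big]_0^{r_1}=\int_0^{r_1}(\omega_1A+\omega_2\phi)\,dr-\int_{p_0}^aK\,\delta v\,dp,\tag{15}$$
where $K=4\pi r^2(\epsilon+p)\bar\phi/g+Z\bar A$. The sound speed cancels from the derivative of $K$:
$$K'=4\pi(\epsilon+p)\Big[\Big(\frac{r^2\bar\phi}{g}\Big)'-r^2\bar\phi+\frac{rZ\bar A}{u^2}\Big]-Z\omega_2 .\tag{16}$$

First replace $\omega_{1,2}$ by zero and take $(\bar A,\bar\phi)=(A_s,\phi_s)$, with kernel $K_s$. A regular variation has $A(r_1)=\delta M$ and $\phi(0)=Z_c\,\delta a/(\epsilon_c+a)$, where the subscript $c$ marks central values. Hence (15) gives
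$$\partial_aM=-\frac{Z_cA_s(0)}{\epsilon_c+a},\qquad \partial_\theta M=-\int_{p_0}^aK_s\,\delta v\,dp .$$
By Appendix B, $K_s$ and its total variation on the core are uniformly bounded. Equation (11) and an integration by parts prove (12).

Next restore $\omega_{1,2}$ and take the regular solution of (14) with $\bar A(0)=\bar A(r_1)=0$. It exists because the regular homogeneous solution has $A(r_1)\propto\partial_aM\ne0$. Applying (15) to $(A,\phi)=(A_s,\phi_s)$ gives
$$\bar\phi(0)=-T/A_s(0).$$
Applying it to the variation in $\theta$ at fixed $M$, for which the boundary terms vanish, gives $\delta q(r_1)=\int K\,\delta v\,dp$.

Now $K$ vanishes at the center and $\delta h$ vanishes at $p_0$. Integration by parts yields (13) with
$$\ell=\lambda_q\frac{\sqrt{a-p}\;K'}{(\epsilon+p)g}.$$
Appendix B shows that $\ell$ is uniformly bounded and Lipschitz. With $\gamma_c=4\pi(\epsilon_c+3a)/3$, Eq. (16) gives
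$$\ell(a)=-4\pi\lambda_q\,\frac{T}{A_s(0)}\sqrt{\frac{\epsilon_c+a}{2\gamma_c^3}} ,$$
and (11) completes the proof. ∎

We now apply the classical Abel inversion [15]. Define
$$J(p)=\int_{p_0}^p\frac{\delta h(t)}{\sqrt{p-t}}\,dt .$$
The function $f(p)=[\ell(p)-\ell(a)]/\sqrt{a-p}$ vanishes at $a$ and obeys $|df/dp|\le C/\sqrt{a-p}$. Since $\int_p^a[(a-t)(t-p)]^{-1/2}dt=\pi$, the function
$$B(p)=-\frac1\pi\int_p^a\frac{df/dt}{\sqrt{t-p}}\,dt$$
is bounded, and $f(p)=\int_p^aB(t)(t-p)^{-1/2}dt$. Exchanging the order of integration in (13) gives
$$\frac{d\lambda}{d\theta}\bigg|_M=\ell(a)J(a)+\int_{p_0}^aBJ\,dp,\qquad |B|\le C .\tag{17}$$

## V. RECONSTRUCTING THE EOS

Two stars of equal mass built from different EoSs have different central pressures, so (17) does not yet solve the nonlinear problem. We control this mismatch by interpolation, in the spirit of Stefanov and Uhlmann [16].

**Proposition.** *There are $s_1,c>0$ with the following property. Let $\tilde\epsilon\in\mathcal E_L$ and $p_0<a\le\bar p$, and suppose that*
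$$0<s\equiv\max_{[p_0,a]}|\tilde\epsilon-\epsilon|\le s_1 .$$
*Then $[M_0,M(a)]$ contains an interval of length at least $cs$ on which $\tilde\lambda-\lambda$ has constant sign and $|\tilde\lambda-\lambda|\ge cs^{5/2}$.*

*Proof.* **Central pressures.** If $s_1\le s_0/2$, all interpolated EoSs are within $s_0$ of $\epsilon$ up to the pressure $a+s_0/(2L)$, so Lemma 3 applies there. For small $s_1$, Eq. (12) shows that each $M\in[M_0,M(a)]$ is attained in this range at a unique central pressure $a_\theta(M)\le a+Cs$.

Put $b(M)=\max_\theta a_\theta(M)$. This function is increasing and uniformly Lipschitz. Its range is an interval $[p_0,\bar b]$ with $a\le\bar b\le a+Cs$. In this proof $\|\cdot\|$ is the maximum on that interval, and $\Omega=\|J\|$. Then $\Omega\le Cs$, and (12) gives
$$|a_\theta(M)-b(M)|\le C\|\delta h\| .\tag{18}$$

**Interpolation.** Extend $\delta v$, $\delta h$ and $J$ by zero below $p_0$. The extension of $\delta v$ is uniformly Lipschitz. By Abel's formula,
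$$\Phi(p)\equiv\int_{p_0}^p\delta h=\frac1\pi\int_{p_0}^p\frac{J(t)}{\sqrt{p-t}}\,dt ,$$
so $|\Phi(p)-\Phi(p-d)|\le(4/\pi)\Omega\sqrt d$ for every $d>0$. The third derivative of $\Phi$ is bounded. Backward differences on the points $p$, $p-d$, $p-2d$ therefore give
$$\|\delta v\|\le C(\Omega d^{-3/2}+d),\qquad \|\delta h\|\le C(\Omega d^{-1/2}+d^2).$$
In particular $\Omega>0$.

Next, $dJ/dp=\int_{p_0}^p\delta v(t)(p-t)^{-1/2}dt$. Split this integral at $p-d$ and integrate the lower part by parts. The result is bounded by $2\|\delta v\|d^{1/2}+2\|\delta h\|d^{-1/2}$. Taking $d=\Omega^{2/5}$ in these estimates,
$$s\le C\Omega^{2/5},\qquad \|\delta h\|\le C\Omega^{4/5},\qquad \|dJ/dp\|\le C\Omega^{3/5}.\tag{19}$$

**The nonlinear relation.** Integrate (17) over $\theta$, and use (18) and (19) to replace $J(a_\theta)$ by $J(b)$:
$$\big|\tilde\lambda(M)-\lambda(M)-\bar\ell(M)J(b(M))\big|\le C\int_{p_0}^{b(M)}|J|\,dp+C\Omega^{7/5}.\tag{20}$$
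Here $\bar\ell$ is the average of $\ell(a_\theta)$ over $\theta$. It has a fixed sign, and $|\bar\ell|\ge\ell_0$ for a constant $\ell_0>0$.

Take $k=8C/\ell_0$, with $C$ as in (20). Let $p_*$ maximize $e^{-kp}|J(p)|$ on $[p_0,\bar b]$, and put $j=|J(p_*)|$. Then
$$j\ge c\,\Omega,\qquad \int_{p_0}^{p_*}|J|\,dp\le j/k .$$
By (19), $J$ keeps its sign and $|J|\ge j/2$ on an interval $[p_*-c\Omega^{2/5},p_*]$. This interval lies above $p_0$, since $J(p_0)=0$.

When $b(M)$ is in this interval, $|\bar\ell J|\ge\ell_0j/2$. The right side of (20) is at most $\ell_0j/8+C\Omega^{7/5}$, which is below $\ell_0j/4$ for small $s_1$. So $\tilde\lambda-\lambda$ has constant sign and size at least $c\Omega$ for these masses. They fill an interval of length at least $c\Omega^{2/5}$, because $b$ is Lipschitz. The first inequality in (19) finishes the proof. ∎

From now on $\|\tilde\epsilon-\epsilon\|$ is the maximum on $[p_0,\bar p]$, and $\|\tilde\lambda-\lambda\|$ is the supremum on $[M_0,\bar M]$. We call $\epsilon$ *nonextremal* if $d\epsilon/dp$ is bounded away from both 1 and $L$ on some subinterval of $(p_0,\bar p)$.

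**Theorem 1 (uniqueness and sharp error bound).** *Every $\tilde\epsilon\in\mathcal E_L$ satisfies*
$$\|\tilde\epsilon-\epsilon\|\le C\,\|\tilde\lambda-\lambda\|^{2/5}.\tag{21}$$
*In particular, $\lambda(M)$ on $[M_0,\bar M]$ determines the EoS on $[p_0,\bar p]$. If $\epsilon$ is nonextremal, (21) fails for every larger exponent.*

*Proof.* Suppose $\|\tilde\epsilon-\epsilon\|>0$, and choose $a$ so that $s=\min(s_1,\|\tilde\epsilon-\epsilon\|)$. The Proposition gives $\|\tilde\lambda-\lambda\|\ge cs^{5/2}$. Since $\|\tilde\epsilon-\epsilon\|\le L(\bar p-p_0)$, we also have $s\ge c\|\tilde\epsilon-\epsilon\|$. This proves (21).

For sharpness, take a smooth $\Psi\not\equiv0$ supported in $(0,1)$ with $\int\Psi=0$. Inside the nonextremal subinterval set
$$\delta h(p)=d^2\,\Psi\big((p-p_1)/d\big).\tag{22}$$
For a small fixed amplitude of $\Psi$ and all small $d$, this defines an EoS in $\mathcal E_L$ with $cd\le\|\tilde\epsilon-\epsilon\|\le Cd$. Scaling and the vanishing mean of $\Psi$ give
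$$|J(p)|\le Cd^{5/2}\big(1+|p-p_1|/d\big)^{-3/2}.$$
By (12), $a_\theta(M)$ is within $Cd^2$ of the true central pressure $a_0(M)$. Hence (17) gives
$$|\tilde\lambda(M)-\lambda(M)|\le Cd^{5/2}\Big(1+\frac{|a_0(M)-p_1|}{d}\Big)^{-3/2}+Cd^{7/2}.\tag{23}$$
Thus $\|\tilde\lambda-\lambda\|\le Cd^{5/2}$, and we let $d\to0$. ∎

The perturbation (22) changes the sound speed by an amount that does not tend to zero with $d$. So within $\mathcal E_L$, no finite accuracy on $\lambda(M)$ controls the pointwise sound speed.

We turn to a finite set of detections. Consider $N$ equal-mass binaries with known component masses and measured deformabilities
$$M_i=M_0+\frac iN(\bar M-M_0),\qquad \lambda_i=\lambda(M_i)+\sigma\xi_i .$$
The $\xi_i$ are independent standard Gaussian variables and $\sigma>0$ is fixed. Put
$$s_N=\Big(\frac{\sigma^2\ln N}{N}\Big)^{1/6},\qquad n=\lceil Ns_N\rceil .$$
Call $\tilde\epsilon\in\mathcal E_L$ *compatible* with the data if the mean of $\lambda_i-\tilde\lambda(M_i)$ over every $n$ consecutive indices is at most $2\sigma\sqrt{\ln N/n}$ in absolute value.

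**Theorem 2 (optimal accuracy).** *For all large $N$:*

*(a) With probability at least $1-2/N$, the true EoS is compatible and every compatible EoS satisfies $\|\tilde\epsilon-\epsilon\|\le Cs_N$.*

*(b) Suppose $\epsilon$ is nonextremal. For any estimator there is an EoS in $\mathcal E_L$, within $Cs_N$ of $\epsilon$, on which its error is at least $cs_N$ with probability at least $1/2$.*

*Proof.* (a) For the true EoS, each of the at most $N$ blocks fails the test with probability at most $2/N^2$. Suppose none fails. For a compatible $\tilde\epsilon$, every block mean of $\tilde\lambda-\lambda$ then has size at most
$$4\sigma\sqrt{\ln N/n}\le4s_N^{5/2}.$$
Suppose that $\|\tilde\epsilon-\epsilon\|\ge C_1s_N$, and apply the Proposition with $a$ chosen so that $s=C_1s_N$. If the constant $C_1$ is large, the resulting mass interval contains a whole block. Its mean has size at least $c(C_1s_N)^{5/2}>4s_N^{5/2}$, a contradiction.

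(b) We use the standard reduction to testing [17]. Take $d=\beta s_N$ and place $Q\ge c/d$ disjoint translates of (22). They define $Q$ EoSs at mutual distance at least $cd$, with $\ln Q\ge\frac17\ln N$ for large $N$.

The pressures $a_0(M_i)$ are at least $c/N$ apart. By (23), the Kullback–Leibler divergence of each data distribution from that of $\epsilon$ is
$$\frac1{2\sigma^2}\sum_i|\tilde\lambda(M_i)-\lambda(M_i)|^2\le\frac{CNd^6}{\sigma^2}=C\beta^6\ln N .$$
By Fano's inequality, any rule for choosing among these EoSs has average error probability at least
$$1-\frac{C\beta^6\ln N+\ln2}{\ln Q}.$$
This exceeds $1/2$ for small $\beta$. An estimate accurate to less than half the mutual distance would identify the right EoS, and (b) follows. ∎

Part (b) covers Bayesian and machine-learning estimators. It remains true if independent noise is added to the masses, since this cannot add information.

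We now allow first-order phase transitions. Consider EoSs with the same known low-density part and finitely many upward jumps at pressures $p\ge p_0$, which satisfy (1) between the jumps. We say that the branch is stable up to $\bar M$ if all its stars from $M_0$ to $\bar M$ have finite radius and obey (5), and each jump from $\epsilon_-$ to $\epsilon_+$ along it obeys Seidov's condition [18]
$$2\epsilon_+<3(\epsilon_-+p).\tag{24}$$

**Theorem 3 (phase transitions).** *Suppose two such EoSs have branches that are stable up to $\bar M$, with the same $\lambda(M)$ on $[M_0,\bar M]$. Then they coincide below the central pressure of the star of mass $\bar M$. In particular, they have the same transition pressures and density jumps there.*

*Proof.* Otherwise there is a largest pressure below which they agree, and the corresponding star has mass less than $\bar M$. Rename this pressure $p_0$, and mark quantities of that star by a superscript 0. Let $\epsilon_\mp$ be the left and right limits at $p_0$ of the interpolated EoS. They satisfy (24) uniformly in $\theta$, because $\epsilon_+$ lies between its values for the two EoSs.

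We show that (11) persists as $a\downarrow p_0$, that is, as $r_0\to0$. Away from the center all quantities converge to those of the limiting star. For small $r>r_0$ the coefficient $\epsilon_h$ is bounded, so the estimates (B1) of Appendix B give
$$A_s(r_0^+)\to A_s^0(0),\qquad \phi_s(r_0)=Z_cA_s(r_0^+)/r_0+O(1).$$
At the interface, (4) gives
$$A_s(r_0^+)-A_s(r_0^-)=\frac{4\pi r_0^2(\epsilon_+-\epsilon_-)\phi_s}{Zg},\qquad \frac{g(r_0)}{r_0}\to\frac{4\pi}{3}(\epsilon_++3p_0).$$
Inside the core $A_s$ changes by $O(r_0^2)$. Therefore
$$A_s(0)\to\frac{3(\epsilon_-+p_0)-2\epsilon_+}{\epsilon_++3p_0}\,A_s^0(0)<0 .$$
The factor is the one found for mass-radius curves in [4,18].

For small $r>r_0$ we have $(E+3P)/(x+P)=3+O(r^2+r_0^3/r^3)$. Equation (7) becomes
$$\dot z=-(2z-1)(z+2)+O(r^2+r_0^3/r^3).$$
Since $2(z+2)>4$, it follows that $z-\frac12=O(r^2+r_0^3/r^3)$. This error has a bounded integral in $dr/r$, so $W/r$ is bounded above and below. The integrand of $T$ is then uniformly $O(r)$, and $T\to T^0<0$. Thus (11) and the proof of Lemma 3 hold uniformly for small cores.

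If the two EoSs have different right limits at $p_0$, then $\delta h$ has a strict sign just above $p_0$. The weight $\ell$ also has a strict sign on a small core. Integrating (13) over $\theta$ gives $\tilde\lambda\ne\lambda$.

If the right limits agree, then $\delta v$ vanishes at $p_0$ and is Lipschitz nearby. The proof of the Proposition applies on a short interval, where $s>0$ by the choice of $p_0$. Again $\tilde\lambda\ne\lambda$. Both cases contradict the hypothesis. ∎

For analytic EoSs, such as spectral models with any finite number of coefficients, much less data suffice.

**Corollary.** *Suppose $\epsilon,\tilde\epsilon\in\mathcal E_L$ are real analytic for $p>p_0$ and both branches are stable up to $\bar M$. If $\tilde\lambda=\lambda$ on any open subinterval of $(M_0,\bar M)$, then $\tilde\epsilon=\epsilon$ on $[p_0,\bar p]$.*

*Proof.* As functions of $r^2$, the variables $(p,m/r^3,z)$ obey an analytic system with a regular singular point at the center. Its linear part is triangular, with eigenvalues $0$, $-3/2$ and $-5/2$. None is a positive integer, so by the Briot–Bouquet theorem the regular solution is analytic in $r^2$ and $a$. The flow to the surface is analytic in its initial data (Appendix B). Since $\partial_aM>0$, both $\lambda$ and $\tilde\lambda$ are analytic on $(M_0,\bar M)$. They therefore agree throughout, and Theorem 1 applies. ∎

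All these results also hold with the radius $R(M)$ in place of $\lambda(M)$. At fixed mass $\delta R=\phi(r_1)/g(R)$. In the proof of Lemma 3, set $\omega_{1,2}=0$ and take the regular solution with $\bar A(r_1)=1$. Then (15) gives $\phi(r_1)=\int K\,\delta v\,dp$ and $\bar\phi(0)=-1/A_s(0)\neq0$, and the rest is unchanged. This proves the uniqueness suggested in [3] on stable branches.

## VI. CONCLUSIONS

We have shown that masses and tidal deformabilities along a stable branch determine the EoS of the core, with no assumption on its functional form. The nondegeneracy needed for the inversion follows from causality and radial stability.

The inversion is ill conditioned, and the theorems quantify this exactly. An error $\Delta$ on $\lambda(M)$ allows an error of order $\Delta^{2/5}$ on the energy density, and no more. Up to a logarithm, halving the worst-case error over $\mathcal E_L$ asymptotically requires 64 times as many detections. For a regular model with finitely many parameters the factor is four, and the difference reflects the assumed functional form.

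The results have three main limitations. (i) Outside the analytic case, the data must extend down to a star whose central pressure lies where the EoS is known. If $p_0$ is near nuclear saturation, this means masses well below one solar mass. Our theorems therefore do not exclude degeneracies such as those of [12] when only heavier stars are observed. (ii) Stable branches separated from the first by an unstable interval are not covered. (iii) We have not evaluated the constants, and Theorem 2(a) assumes exactly known masses. A forecast for a specific detector network would need both points to be addressed.

## APPENDIX A: THE INTERIOR BOUNDS

We prove Lemma 1 by a barrier argument of the type used for compactness bounds [19]. The hypotheses give $0\le P\le E\le3x$, and $\kappa\ge1$ follows from $\kappa^2=1+2P+\mu^2$.

**First barrier.** Near the center $\kappa+3u-4=P-3x+O(r^4)<0$. Equation (2) gives $u\dot u\le x-P=1-\kappa u$. At a point where $\kappa=4-3u$, Eq. (3) then gives
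$$u(\dot\kappa+3\dot u)\le\kappa u+2-2u^2-\kappa^2=-14(1-u)^2<0 .$$
Hence $\kappa<4-3u$ for all $r>0$, that is, $\mu<4(1-u)$.

**Second barrier.** Let $I=u+(1-u^2)/\mu$. Its central value is $1+2\epsilon_c/(\epsilon_c+3a)>3/2$. Equations (2) and (3) give
$$\dot I=\frac{(E-3x)\,\dot\kappa}{\mu^2},\qquad u\dot\kappa=2u^2-1-(\mu-u)^2 .$$
Suppose $I\le8/7$ at some point. The first barrier gives $I>u+(1+u)/4$, so $u<5/7$. If $u^2\le1/2$, then $\dot\kappa\le0$. Otherwise $\mu\ge(1-u^2)/(\frac87-u)\ge1$, so
$$(\mu-u)^2>\tfrac4{49}>2u^2-1,$$
and again $\dot\kappa\le0$. Thus $\dot I\ge0$ wherever $I\le8/7$. It follows that $I\ge8/7$ everywhere, or
$$\mu\le\frac{1-u^2}{\frac87-u}.\tag{A1}$$

**Consequences.** The condition $P\ge0$ is equivalent to $I\le3u$, so $u\ge8/21$. By (A1), the bound $G\le3$ follows from $2u^2-\frac{24}7u+1\le0$. This holds at $u=8/21$ and at $u=1$, hence between them. Likewise $\kappa\le2$ follows from $2u^2-\frac{22}7u+\frac97\ge0$, which holds because the discriminant is negative.

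**The tidal variable.** At the center $0<z<2\kappa$. At $z=0$, Eq. (7) gives $u\dot z=2>0$. At $z=2\kappa$, Eqs. (3) and (7) give
$$u(\dot z-2\dot\kappa)=-8P-\frac{4\kappa(E+3P)}{\mu}\le0 .$$
The comparison principle for scalar equations gives $0<z\le2\kappa$. ∎

## APPENDIX B: THE CENTER OF THE STAR

**Dependence on parameters.** Away from the center we may use $h$ as independent variable [3]. The equations for $(r,m,q)$ are then regular at the surface and analytic in the unknowns, with bounded coefficients $\epsilon(h)$ and $p(h)$. Their solutions, and those of their homogeneous linearization, are analytic in the initial data and continuous in the EoS for the uniform norm. Where the EoS is not varied, the variations $\Delta r,\Delta m$ at fixed $h$ give $A=\Delta m-4\pi r^2\epsilon\,\Delta r$ and $\phi=Zg\,\Delta r$. This justifies (4) at jumps and at the surface.

In the core, difference quotients with respect to $a$ or $\theta$ obey linear Volterra equations in which $d\epsilon/dp$ is replaced by bounded divided differences. These converge for almost every $r$, because $p'<0$ for $r>0$. By dominated convergence the derivatives exist and solve (4). They are continuous in $(a,\theta)$, since the coefficients are continuous in $L^1$. The same argument applies to $z$, whose variations stay bounded because $\partial\dot z/\partial z\to-5$ at the center.

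**Estimates near the center.** Let $\mathcal L$ denote the functions on the core with $|f|\le C$ and $|f'|\le Cr$, uniformly over the stars considered. Since $cr\le-p'\le Cr$, these are the uniformly bounded and Lipschitz functions of $p$. The class is closed under products, and under reciprocals and square roots of functions bounded below by a positive constant.

We have $p,\epsilon\in\mathcal L$, and $m/r^3=4\pi\int_0^1t^2\epsilon(tr)\,dt\in\mathcal L$. Hence $u$, $Z$, $r^2V$ and $\gamma=g/r$ lie in $\mathcal L$. So does $r\gamma'$, because $r(m/r^3)'=4\pi\epsilon-3m/r^3$. Also
$$\frac{a-p}{r^2}=\int_0^1t\,[(\epsilon+p)\gamma](tr)\,dt$$
lies in $\mathcal L$ and is bounded below.

Equation (7) reads $\dot z=-(2z-1)(z+2)+O(r^2)$. Therefore $z-\frac12=O(r^2)$ and $z\in\mathcal L$. It follows that $F_q=-1+O(r^2)$, and
$$W/r\in\mathcal L,\qquad \omega_1/r\in\mathcal L,\qquad \omega_2/r^4\in\mathcal L .$$

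**The singular solution.** Without a jump at $p_0$, the estimates above hold on a central ball of fixed radius $r_2$. There $U=O(r^2)$ and $r^2V=Z_c+O(r^2)$. Put $S=\sup_{[r,r_2]}|A_s|$. Integrating (4) inward gives $|\phi_s|\le C+CS/r$ and $S\le C+Cr_2^2S$. For small $r_2$ this bounds $S$, and so
$$A_s'=O(r),\qquad \phi_s=\frac{Z_cA_s}{r}+O(1),\qquad (r\phi_s)'=O(1).\tag{B1}$$
Thus $A_s(0)$ exists and the integrand of $T$ is $O(r)$. A central ball of radius $r$ contributes $O(r^2)$ to both quantities, uniformly. Together with continuity away from the center, this proves the continuity used in (11).

With a jump at $p_0$, Eq. (B1) holds for $r>r_0$. In the core the same integration gives $A_s'=O(r)$, $\phi_s=O(1/r)$ and $(r\phi_s)'=O(1/r_0)$. In both cases $K_s=O(1)$, and (16) with $\omega_2=0$ gives $K_s'=O(1/r_0)$. The total variation of $K_s$ on the core is therefore bounded.

**The regular adjoint solution.** By (11), $\bar\phi(0)$ is bounded. Integrating (14) outward gives $\bar A'=O(r^2)$, $\bar A=O(r^3)$ and $\bar\phi'=O(r)$. Hence $\bar\phi$ and $\bar A/r$ lie in $\mathcal L$, and so do
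$$r\bar\phi'=-(r^2V)\frac{\bar A}{r}+r\omega_1,\qquad \Big(\frac{r^2\bar\phi}{g}\Big)'=\frac{\bar\phi+r\bar\phi'}{\gamma}-\frac{r\gamma'\bar\phi}{\gamma^2}.$$
Equation (16) now gives $K'\in\mathcal L$. Finally,
$$\ell=\lambda_q\sqrt{\frac{a-p}{r^2}}\;\frac{K'}{(\epsilon+p)\gamma}\in\mathcal L,$$
as required in Lemma 3.
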